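\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\del}{\backslash}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}

\title{Excluded minors for depth in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a matroid that is minor-minimal with branch-depth greater than $k$.
We show that the size of $M$ is bounded by a function of $k$ alone, and that the same is true for contraction$^*$-depth. No representation is assumed. The proofs also show that both parameters are fixed-parameter tractable for matroids given by a rank oracle, and that branch-depth is fixed-parameter tractable for every connectivity function.
\end{abstract}

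\maketitle

\section{Introduction}

A {\sl connectivity function} on a finite set $E$ is a submodular function $\lambda:2^E\to\mathbb Z$ such that $\lambda(\emptyset)=0$ and $\lambda(X)=\lambda(E-X)$ for all $X$. Such a function is non-negative. A matroid $M$ on $E$ has the connectivity function $\lambda_M(X):=r(X)+r(E-X)-r(M)$.

A {\sl tree on} a non-empty set $X\subseteq E$ is a rooted tree whose leaves, the nodes without children, are the elements of $X$. Its {\sl height} is the largest number of edges on a path from the root to a leaf. For a node $v$, let $E_v$ be the set of leaves at or below $v$. A set is {\sl displayed at} a non-leaf node $v$ if it is a union of sets $E_x$ with $x$ a child of $v$. The tree has {\sl width} at most $k$ if $\lambda(Z)\leq k$ for every displayed set $Z$. The {\sl branch-depth} of $\lambda$ is the least $k$ for which some tree on $E$ has width and height at most $k$; it is $0$ if $|E|\leq 1$. This is the parameter of DeVos, Kwon and Oum \cite{DKO}, with their tree rooted at a centre. The branch-depth of $M$ is that of $\lambda_M$.

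A {\sl depth-decomposition} of $M$ is a rooted tree $D$ with $r(M)$ edges, together with a map $f:E\to V(D)$ such that, for every $X\subseteq E$, the paths from the root to $f(X)$ cover at least $r(X)$ edges. The least height of such a tree is the {\sl contraction$^*$-depth} of $M$. It was introduced, under another name, by Kardo\v{s}, Kr\'al', Liebenau and Mach \cite{KKLM}.

Neither parameter increases on taking minors. Throughout, $k$ and $d$ are positive integers. Our results are the following.

\begin{thm}\label{bd}
Every excluded minor for the class of matroids of branch-depth at most $k$ has at most $(2k)^{O(k^3)}$ elements.
\end{thm}

\begin{thm}\label{csd}
Every excluded minor for the class of matroids of contraction$^*$-depth at most $d$ has at most $2^{O(d^2)}$ elements.
\end{thm}

\begin{thm}\label{alg}
There are a computable function $g$ and deterministic algorithms that do the following.
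\begin{itemize}
\item[(i)] Given an oracle for a connectivity function on $n$ elements, decide in time $g(k)n^{O(1)}$ whether its branch-depth is at most $k$.
\item[(ii)] Given a rank oracle for a matroid on $n$ elements, decide in time $g(d)n^{O(1)}$ whether its contraction$^*$-depth is at most $d$.
\end{itemize}
When the answer is yes, each algorithm returns a decomposition.
\end{thm}

In particular, each of these classes has finitely many excluded minors. For branch-width, finiteness was proved by Geelen, Gerards, Robertson and Whittle \cite{GGRW}, and fixed-parameter tractability for all connectivity functions by Korhonen and Oum \cite{KO}. To our knowledge, the corresponding questions for the two depth parameters had been answered only for represented matroids.

Over a fixed finite field, finiteness follows from the well-quasi-ordering theorem of Geelen, Gerards and Whittle \cite{GGW}. That route is closed in general, since the matroids of rank three already contain infinite antichains. The closest earlier work is that of Gajarsk\'y, Pek\'arkov\'a and Pilipczuk \cite{GPP}. They bound the obstructions for contraction$^*$-depth over finite fields and over the rationals, with bounds that depend on the field or on the matrix entries. With a rank oracle, contraction$^*$-depth can be approximated within an exponential function \cite{KKLM}. Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a \cite{CCKKP} compute it exactly for rational matrices, in order to precondition integer programs, with both the depth and the size of the entries as parameters. Theorem~\ref{alg}(ii) needs only the first parameter.

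Our method comes from the proof by Chen and Whittle \cite{CW} that a large matroid has an element whose removal preserves two given connectivities. They follow a nested sequence of minimum separations, observe that each obstruction raises a bounded connectivity, and halve the sequence repeatedly. A tree displays arbitrarily many separations, and these depend on the element removed, so their theorem does not apply here. Their two steps do apply, and they appear below as Lemmas~\ref{split} and~\ref{halve}.

Exponential growth is unavoidable in both bounds. The circuit with $2^d+1$ elements is an excluded minor for contraction$^*$-depth at most $d$, as one checks from Lemma~\ref{cost}. For branch-depth, let $k\geq4$ and $b:=\lfloor k/2\rfloor-1$. Every minor of the cycle matroid of a fan has an ordering whose initial segments have connectivity at most $2$. If it has at most $b^k$ elements, then repeatedly cutting intervals into at most $b$ subintervals gives a tree of width and height at most $k$. Fans have unbounded branch-depth \cite{GHMO}, so some excluded minor has more than $b^k$ elements.

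\begin{prob}
Do Theorems~\ref{bd} and~\ref{csd} hold with the bounds $(2k)^{O(k)}$ and $2^{O(d)}$?
\end{prob}

\section{Proof of Theorem \ref{bd}}

For a connectivity function $\lambda$ on $E$ and disjoint $Q,R\subseteq E$, put
\[\kappa(Q,R):=\min\{\lambda(X):Q\subseteq X\subseteq E-R\}.\]
We use Tutte's linking theorem.

\begin{lem}[\cite{Tutte}]\label{tutte}
If $Q$ and $R$ are disjoint sets of elements of a matroid $M$, then $M$ has a minor $N$ on $Q\cup R$ with $\lambda_N(Q)=\kappa_M(Q,R)$.
\end{lem}

Let $P\subseteq E$ and $E':=E-P$. A connectivity function $\lambda'$ on $E'$ is a {\sl reduction} of $\lambda$ if, for all $X,Y\subseteq E'$ and $W\subseteq P$,
\begin{align}
\lambda'(X)&\leq\lambda(X\cup W),\label{R1}\\
\lambda'(X)+\lambda(Y)&\geq\lambda'(X\cup Y)+\lambda(X\cap Y).\label{R2}
\end{align}
The {\sl projection} of $\lambda$ to $E'$ is the connectivity function $X\mapsto\kappa(X,E'-X)$.

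\begin{lem}\label{red}
The projection to $E'$ is a reduction of $\lambda$. If $N$ is a minor of $M$ on $E'$, then $\lambda_N$ is a reduction of $\lambda_M$.
\end{lem}

\begin{proof}
For the projection, \eqref{R1} is immediate. For \eqref{R2}, choose $W\subseteq P$ with $\lambda'(X)=\lambda(X\cup W)$ and apply submodularity to $X\cup W$ and $Y$.

For a minor, \eqref{R1} is the usual monotonicity of connectivity. Let $C\subseteq P$ be the contracted set. Then \eqref{R2} follows by adding
\begin{align*}
r(X\cup C)+r(Y)&\geq r(X\cup Y\cup C)+r(X\cap Y),\\
r((E'-X)\cup C)+r(E-Y)&\geq r((E'-(X\cup Y))\cup C)+r(E-(X\cap Y)).\qedhere
\end{align*}
\end{proof}

Taking $Y=E'$ in \eqref{R2} gives
\begin{equation}\label{R3}
\lambda(X)\leq\lambda'(X)+\lambda(P)\qquad\text{for all }X\subseteq E'.
\end{equation}
To {\sl restrict} a tree to a non-empty set $X$, delete the nodes $v$ with $E_v\cap X=\emptyset$. By \eqref{R1}, restricting a tree on $E$ to $E'$ and passing to $\lambda'$ does not increase its width. Conversely, suppose that $P=\{e\}$ and that a tree on $E'$, whose root is not a leaf, has width at most $k$ for $\lambda'$. By \eqref{R3} and symmetry, making $e$ a child of the root gives a tree of width at most $k+\lambda(\{e\})$ for $\lambda$.

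A collection $\cP$ of disjoint non-empty subsets of $E$, with union $U$, is a {\sl $w$-bouquet} if $\lambda(U)\leq w$ and there is a set $A\subseteq E-U$, its {\sl base}, such that
\begin{equation}\label{B}
\begin{gathered}
\lambda(A\cup X)\geq\lambda(A)\text{ for all }X\subseteq U,\\
\text{with equality if and only if $X$ is a union of members of }\cP.
\end{gathered}
\end{equation}
A node with many children yields a large bouquet.

\begin{lem}\label{exist}
Let $G_1,\ldots,G_m$ be disjoint non-empty sets all of whose unions have connectivity at most $w$, where $m>2w$. Then there is a $w$-bouquet with at least $m-2w$ members, which are contained in distinct sets $G_i$.
\end{lem}

\begin{proof}
Call the sets $G_i$ {\sl parts}, and let $G_0:=E-(G_1\cup\cdots\cup G_m)$ be a further part if it is non-empty. By symmetry, every union of parts has connectivity at most $w$. Let $t$ be the largest integer for which there are disjoint sets $Q$ and $R$, each a union of at most $t$ parts, with $\kappa(Q,R)\geq t$. Then $0\leq t\leq w$, and $\kappa(Q,R)=t$ by maximality. Call $X$ {\sl tight} if $Q\subseteq X\subseteq E-R$ and $\lambda(X)=t$. By submodularity, unions and intersections of tight sets are tight.

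Let $\cG$ be the set of parts outside $Q\cup R$. By the maximality of $t$, adding at most one part from $\cG$ to $Q$, and at most one other to $R$, does not increase $\kappa(Q,R)$. So each $G\in\cG$ is contained in a tight set and is avoided by a tight set. Moreover, for distinct $G,G'\in\cG$, some tight set contains $G$ and avoids $G'$. Taking intersections, we see that $Q$ is tight and that $Q\cup G$ is tight for every $G\in\cG$.

For each $G\in\cG-\{G_0\}$, choose a minimal non-empty $P_G\subseteq G$ such that $Q\cup P_G$ is tight. There are at least $m-2w$ of these sets; let $U$ be their union. If $X\subseteq U$ and $Q\cup X$ is tight, then so is $Q\cup(X\cap P_G)$, and hence $X\cap P_G$ is $\emptyset$ or $P_G$. Thus \eqref{B} holds with $A=Q$. Finally, let $W:=E-(Q\cup R)$. Then
\[w+t\geq\lambda(W)+\lambda(Q\cup U)\geq\lambda(U)+\lambda(Q\cup W)\geq\lambda(U)+t.\qedhere\]
\end{proof}

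A set $Z$ {\sl splits} a set $P$ if both $P\cap Z$ and $P-Z$ are non-empty.

\begin{lem}\label{split}
Let $\cP$ be a $w$-bouquet with union $U$.
\begin{itemize}
\item[(i)] If $X\subseteq U$ and $V$ is a union of members, then $\lambda(X\cap V)\leq\lambda(X)$. The inequality is strict if $X$ splits a member outside $V$.
\item[(ii)] A set $Z\subseteq E$ splits at most $\lambda(Z)+w$ members.
\item[(iii)] Given disjoint sets all of whose unions have connectivity at most $q$, at most $2(q+w)$ members meet more than one of these sets.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be a base. We have $\lambda(X)+\lambda(A\cup V)\geq\lambda(X\cap V)+\lambda(A\cup V\cup X)$, so (i) follows from \eqref{B}.

For (ii), list the members as $P_1,\ldots,P_m$ and put $V_i:=P_1\cup\cdots\cup P_i$. Along the nested minimum separations $A\cup V_i$, the quantity $\lambda(Z\cap V_i)$ never decreases, by (i), and it increases whenever $Z$ splits $P_i$. It starts at $0$ and ends at $\lambda(Z\cap U)\leq\lambda(Z)+\lambda(U)$.

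For (iii), let $Z$ be a uniformly random union of the given sets. A member that meets two of them is split by $Z$ with probability at least $1/2$. Now apply (ii).
\end{proof}

By (i), the connectivity of a union of members is monotone and is at most $w$. In particular, every subcollection of a $w$-bouquet is a $w$-bouquet with the same base.

\begin{lem}\label{halve}
Let $a,b,c$ be positive integers. Let $\cP$ be a set with $|\cP|\geq ac^{b+1}$, and let $\varphi:2^{\cP}\to\{0,\ldots,b\}$ be non-decreasing. Then there are an integer $\theta\geq a$ and a set $\cF\subseteq\cP$ of size $c\theta$ such that $\varphi(\cK)=\varphi(\cF)$ for every $\cK\subseteq\cF$ with $|\cK|\geq\theta$.
\end{lem}

\begin{proof}
Start with any $\cF$ of size $ac^{b+1}$. While some subset of size $|\cF|/c$ has a smaller value of $\varphi$, replace $\cF$ by that subset. This happens at most $b$ times.
\end{proof}

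Call a tree on the ground set {\sl good} if its width and height are at most $k$. Put
\[c:=(12k)^k+1\qquad\text{and}\qquad\Delta:=2c^{2k+1}+4k.\]
The next lemma is the main step.

\begin{lem}\label{main}
Let $\lambda$ be a connectivity function on $E$ that has a $2k$-bouquet with at least $2c^{2k+1}$ members. Then there are a member $P$ and a set $Y\subseteq E':=E-P$, with $\kappa(Y,E'-Y)=\lambda(Y)$, such that the following holds. If $\lambda'$ is a reduction of $\lambda$ to $E'$ with $\lambda'(Y)=\lambda(Y)$, and $\lambda'$ has a good tree, then so does $\lambda$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{halve} with $a=2$, $b=2k$ and $\varphi(\cK)=\lambda(\bigcup\cK)$. We obtain $\theta\geq2$ and a subcollection $\cF$ of size $c\theta$ such that every union of at least $\theta$ members of $\cF$ has the same connectivity, say $s$.

For a non-empty $X\subseteq E$, let $h(X)$ be the least height of a tree on $X$ of width at most $k$ for $\lambda$, or $\infty$ if there is none. Choose $P\in\cF$ with $h(P)$ minimum. From now on, a {\sl member} is a member of $\cF-\{P\}$. A set is {\sl rich} if it contains at least $\theta$ members. Let $Y$ be the union of the base and all the members. By \eqref{B}, $\kappa(Y,E'-Y)=\lambda(Y)$. Let $\lambda'$ be as in the statement.

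\smallskip
{\sl Claim 1. If $S\subseteq E'$ is rich, then $\lambda(S\cup P)\leq\lambda'(S)$.}

Let $K\subseteq S$ be a union of $\theta$ members. Since $K\subseteq Y$ and $\lambda'(Y)=\lambda(Y)$, applying \eqref{R2} to $K$ and $Y$ gives $\lambda'(K)\geq\lambda(K)=s$. Now apply \eqref{R2} to $E'-S$ and $E'-K$. By symmetry, this reads
\[\lambda'(S)+\lambda(K\cup P)\geq\lambda'(K)+\lambda(S\cup P).\]
As $\lambda(K\cup P)=s$, the claim follows.

\smallskip
{\sl Claim 2. If $Z\subseteq E$ is disjoint from $3\theta$ members, then $\lambda(Z\cap P')\leq\lambda(Z)$ for every member $P'$.}

We may assume that $P'$ meets $Z$. Divide the $3\theta$ members into three groups of size $\theta$, with unions $I$, $J$ and $K$. If $S\supseteq I$, then
\[\lambda(S)+\lambda(I\cup J)\geq\lambda(S\cap(I\cup J))+\lambda(S\cup J),\]
and $\lambda(S\cap(I\cup J))\geq\lambda(I)=s=\lambda(I\cup J)$ by Lemma~\ref{split}(i). So if a set contains one of $I,J,K$, then adding another of them does not increase its connectivity. By taking complements, if a set avoids one of them, then removing another does not increase its connectivity.

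Put $S_0:=Z\cup P'$ and $S_1:=E-(S_0\cup I\cup J\cup K)$. These two rules give
\[\lambda(S_0\cup I)=\lambda(S_1\cup J\cup K)\geq\lambda(S_1\cup K)\geq\lambda(S_1\cup K\cup I)\geq\lambda(S_1\cup I).\]
Hence
\[2\lambda(S_0\cup I)\geq\lambda(S_0\cup I)+\lambda(S_1\cup I)\geq\lambda(I)+\lambda(E-(J\cup K))=2s.\]
Therefore
\[\lambda(Z)+s=\lambda(Z)+\lambda(P'\cup I)\geq\lambda(Z\cap P')+\lambda(S_0\cup I)\geq\lambda(Z\cap P')+s,\]
which proves the claim.

\smallskip
Let $T$ be a good tree for $\lambda'$. A node $v$ at distance $i$ from the root is {\sl heavy} if $E_v$ contains at least $(12k)^{k-i}\theta$ members. The root is heavy, and no leaf is. Let $u$ be a heavy node whose distance $i$ from the root is maximum. Then $i\leq k-1$. Put $\beta:=(12k)^{k-i-1}\theta$, so that $\beta\geq\theta\geq 2$. We call the sets $E_x$, for $x$ a child of $u$, the {\sl branches}. Each branch contains fewer than $\beta$ members.

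By \eqref{R3}, every union of branches has connectivity at most $3k$ for $\lambda$. By Lemma~\ref{split}(iii), at most $10k$ members meet two branches. So the number of members that lie in a single branch is at least
\begin{equation}\label{count}
12k\beta-10k\geq7k\beta\geq(2k+5)\beta.
\end{equation}
In particular, every branch is disjoint from at least $3\theta$ members.

\smallskip
{\sl Claim 3. Let $Z$ be displayed in $T$ at a node $v$, let $S$ be $Z$ or $E'-Z$, and suppose that $S$ is rich or $v=u$. Then $\lambda(S\cup P)\leq k$.}

If $S$ is rich, this follows from Claim 1. Suppose that $v=u$ and that $S$ is not rich. Each branch is contained in $S$ or disjoint from $S$. By \eqref{count}, the branches disjoint from $S$ contain, between them, at least $(2k+4)\beta$ members that lie in a single branch. Group these branches greedily, closing a group as soon as it accounts for $\beta$ such members. Each group accounts for fewer than $2\beta$. We thus obtain disjoint rich unions of branches $G_1,\ldots,G_{k+2}$, all disjoint from $S$.

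Each set $S\cup G_j$, or its complement in $E'$, is displayed at $u$. So $\lambda(S\cup G_j\cup P)\leq k$ by Claim 1. Repeated use of submodularity gives
\[k(k+2)\geq\sum_{j=1}^{k+2}\lambda(S\cup P\cup G_j)\geq(k+1)\lambda(S\cup P).\]
Hence $\lambda(S\cup P)<k+1$, as claimed.

\smallskip
We next bound $h(P)$. Choose a member $P'$ that lies in a branch $E_x$. Let $Z$ be displayed at $x$ or at a descendant of $x$. Then $Z$ avoids $3\theta$ members, so $E'-Z$ is rich, and $\lambda(Z)=\lambda((E'-Z)\cup P)\leq k$ by Claim 3. By Claim 2, $\lambda(Z\cap P')\leq k$. Restricting the subtree at $x$ to $P'$ therefore shows that
\[h(P)\leq h(P')\leq k-i-1.\]

Take a tree on $P$ of width at most $k$ and height $h(P)$, and make its root a new child of $u$. This gives a tree on $E$ of height at most $k$. It remains to check the sets displayed at an old node $v$. Each of them, or its complement, has the form $S\cup P$, where $S$ or $E'-S$ is displayed at $v$ in $T$. If $v$ is a proper ancestor of $u$, then $S\supseteq E_u$. If $v$ is neither $u$ nor an ancestor of $u$, then $S\supseteq E'-E_v$, which contains all the branches except at most one. In both cases $S$ is rich. So Claim 3 applies at every old node, and the new tree is good.
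\end{proof}

We can now prove Theorem~\ref{bd}, in the following explicit form.

\begin{thm}
Every excluded minor for the class of matroids of branch-depth at most $k$ has at most $\Delta^k$ elements.
\end{thm}

\begin{proof}
Let $M$ be an excluded minor with at least three elements, and let $e\in E(M)$. Add $e$ as a child of the root of a good tree for $M\del e$. This gives a tree on $E(M)$ of height at most $k$ and width at most $k+1\leq2k$. If every node has fewer than $\Delta$ children, then $|E(M)|\leq\Delta^k$.

Otherwise Lemma~\ref{exist} gives a $2k$-bouquet with at least $2c^{2k+1}$ members. Take $P$ and $Y$ from Lemma~\ref{main}. By Lemma~\ref{tutte}, $M$ has a minor $N$ on $E(M)-P$ with $\lambda_N(Y)=\lambda_M(Y)$. This is a proper minor, so it has a good tree. By Lemmas~\ref{red} and~\ref{main}, so does $M$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{csd}}

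We first express contraction$^*$-depth in terms of trees on $E$. For a matroid $M$ on $E$ and $X\subseteq E$, put $\nu(X):=r(M)-r(E-X)$. Contracting elements outside $X$ does not change $\nu(X)$. By submodularity, $\nu(X\cup X')\geq\nu(X)+\nu(X')$ for disjoint $X$ and $X'$, and
\begin{equation}\label{gain}
r(S\cup X)-r(S)\geq\nu(X)\qquad\text{whenever }S\cap X=\emptyset.
\end{equation}
For a node $v$ of a tree on $E$, let
\[\mu(v):=\nu(E_v)-\sum_{x\text{ a child of }v}\nu(E_x),\]
which is non-negative. Let $\gamma(v)$ be the sum of $\mu$ over the path from the root to $v$. The {\sl cost} of the tree is the maximum of $\gamma$, and it is attained at a leaf. The sum telescopes to
\begin{equation}\label{tele}
\gamma(v)=r(M)-\sum_x\nu(E_x),
\end{equation}
where $x$ ranges over the nodes that are off this path and have their parent on it.

\begin{lem}\label{cost}
Let $M$ be a matroid on a non-empty set $E$.
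\begin{itemize}
\item[(i)] The contraction$^*$-depth of $M$ is the least cost of a tree on $E$.
\item[(ii)] The width of a tree on $E$ is at most its cost.
\item[(iii)] Restricting a tree to a non-empty minor of $M$ does not increase its cost.
\item[(iv)] If $M/e$ has a tree of cost at most $d$, then $M$ has a tree of cost at most $d+1$ and height at most $d+2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Given a tree on $E$, replace each node $v$ by a path with $\mu(v)$ edges, starting where the path of its parent ends. Map each element to the end of its own path. The resulting tree has $r(M)$ edges, and its height is the cost. For $X\subseteq E$, the number of edges not covered by $X$ is the sum of $\nu(E_x)$ over the highest nodes $x$ with $E_x\cap X=\emptyset$. This is at most $\nu(E-X)=r(M)-r(X)$. So we have a depth-decomposition.

Conversely, given a depth-decomposition $(D,f)$, make each element $e$ a new child of $f(e)$. Since $E$ covers every edge of $D$, this is a tree on $E$. For a non-root node $x$ of $D$, the set $E-E_x$ covers neither the edge from $x$ to its parent nor any edge below $x$. So $\nu(E_x)$ is at least the number of these edges. By \eqref{tele}, $\gamma(e)$ is at most the distance from the root to $f(e)$.

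(ii) For a non-leaf $v$, the sets $E_x$ in \eqref{tele} partition $E$, and a set $Z$ displayed at $v$ is a union of some of them. Hence $\lambda_M(Z)=r(M)-\nu(Z)-\nu(E-Z)\leq\gamma(v)$.

(iii) For a leaf $e$, the sets in \eqref{tele} form a partition $X_1,\ldots,X_m$ of $E-\{e\}$. Since $\nu(X)=|X|-r^*(X)$, we have $\gamma(e)=1+\sum_jr^*(X_j)-r^*(E)$. Delete or contract an element of some $X_j$. No term $r^*(X_i)$ increases, and if $r^*(E)$ drops by one, then so does $r^*(X_j)$. Thus $\gamma(e)$ does not increase.

(iv) We may assume that the root is not a leaf, by adding a new root if necessary. Make $e$ a child of the root. By \eqref{tele}, each old value of $\gamma$ increases by at most one, and $\gamma(e)$ exceeds the old value at the root by at most one. Now, while some non-root, non-leaf node $v$ has $\mu(v)=0$, remove $v$ and attach its children to its parent. This changes no other value of $\mu$. At the end, the height is at most $d+2$.
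\end{proof}

Put $w:=d+1$ and $\Gamma:=8w\cdot3^{2w+1}+2w$.

\begin{lem}\label{main2}
Suppose that $M$ has a tree of cost at most $w$ in which some node has at least $\Gamma$ children. Then there is a non-empty proper subset $P$ of $E$ such that, if $M\del P$ has a tree of cost at most $d$, then so does $M$.
\end{lem}

\begin{proof}
Let $z$ be such a node, and fix $\Gamma$ of its children. By Lemmas~\ref{cost}(ii) and~\ref{exist}, there is a $w$-bouquet $\cP$ with at least $8w\cdot3^{2w+1}$ members, which lie below distinct children of $z$ among those fixed. Let $U$ be its union. For $\cK\subseteq\cP$, put
\[\varphi(\cK):=r\Bigl(\bigcup\cK\Bigr)-\sum_{X\in\cK}\nu(X).\]
Then $\varphi(\emptyset)=0$, and $\varphi$ is non-decreasing by \eqref{gain}. In the restriction of the tree to $M/(E-U)$ we have $\mu(z)=\nu(U)-\sum_{X\in\cP}\nu(X)$, which is at most $w$ by Lemma~\ref{cost}(iii). Since $r(U)=\lambda_M(U)+\nu(U)$, it follows that $\varphi(\cP)\leq2w$.

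By Lemma~\ref{halve}, there are $\theta\geq8w$ and $\cF\subseteq\cP$ of size $3\theta$ such that $\varphi$ is constant on the subcollections of $\cF$ of size at least $\theta$. Let $\delta(X)$ denote the contraction$^*$-depth of $M/(E-X)$, and choose $P\in\cF$ with $\delta(P)$ minimum. As before, a {\sl member} is now a member of $\cF-\{P\}$.

Let $E':=E-P$, and let $\nu'$ be the function $\nu$ of $M\del P$. Directly from the definition,
\begin{equation}\label{on}
\nu(X\cup P)=\nu'(X)+\nu(P)\qquad\text{for all }X\subseteq E'.
\end{equation}
If $K$ is a union of $\theta$ members, then $r(K\cup P)-r(K)=\nu(P)$ by the choice of $\cF$. By submodularity and \eqref{gain}, the same holds for every set between $K$ and $E'$. Hence
\begin{equation}\label{off}
\nu(X)=\nu'(X)\qquad\text{whenever $X\subseteq E'$ avoids $\theta$ members.}
\end{equation}

Let $T$ be a tree for $M\del P$ of cost at most $d$. By Lemma~\ref{cost}(ii) and \eqref{R3}, every set displayed in $T$ has connectivity at most $2w$ in $M$. There are $3\theta-1$ members, so the nodes $v$ for which $E_v$ contains at least $3\theta/2$ members form a path from the root to some non-leaf node $u$. If $v$ is off this path, then $E_v$ splits at most $3w$ members by Lemma~\ref{split}(ii). It therefore avoids more than $3\theta/2-1-3w\geq\theta$ members, and \eqref{off} applies to $E_v$.

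Take a tree of cost $\delta(P)$ for $M/(E-P)$, and make its root a new child of $u$. By \eqref{on} and \eqref{off}, the value of $\nu$ rises by $\nu(P)$ at the nodes of the path and is unchanged at the other old nodes. So $\mu$ and $\gamma$ are unchanged at every old node. At the new nodes, $\gamma$ is at most $\gamma(u)+\delta(P)$.

By Lemma~\ref{split}(iii), at most $6w$ members meet $E_x$ for two different old children $x$ of $u$. Since $6w<3\theta/2$, some member $P'$ lies in $E_x$ for an old child $x$. The subtree at $x$ is a tree for $M/(E-E_x)$ of cost at most $d-\gamma(u)$. By Lemma~\ref{cost}(iii),
\[\delta(P)\leq\delta(P')\leq\delta(E_x)\leq d-\gamma(u).\]
Thus the new tree has cost at most $d$.
\end{proof}

The explicit form of Theorem~\ref{csd} follows.

\begin{thm}
Every excluded minor for the class of matroids of contraction$^*$-depth at most $d$ has at most $\Gamma^{d+2}$ elements.
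\end{thm}

\begin{proof}
Let $M$ be an excluded minor with at least two elements. By parts (i) and (iv) of Lemma~\ref{cost}, it has a tree of cost at most $w$ and height at most $d+2$. If some node had at least $\Gamma$ children, then Lemma~\ref{main2} would give $M$ a tree of cost at most $d$. So every node has fewer than $\Gamma$ children.
\end{proof}

\section{Proof of Theorem \ref{alg}}

We use the fact that a submodular function given by an oracle can be minimized in strongly polynomial time \cite{Schrijver}. Thus $\kappa$, and hence every projection of $\lambda$, can be evaluated in polynomial time. Write $\lambda_F$ for the projection to $F$. If $F'\subseteq F$, then $\lambda_{F'}$ is also the projection of $\lambda_F$ to $F'$.

\begin{lem}\label{compress}
Given $F\subseteq E$ and a tree on $F$ of height at most $k$ and width at most $2k$ for $\lambda_F$, we can find a good tree for $\lambda_F$, or decide that there is none, in time $g_0(k)n^{O(1)}$ for a computable function $g_0$.
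\end{lem}

\begin{proof}
If every node has fewer than $\Delta$ children, then $|F|\leq\Delta^k$ and we search exhaustively. Otherwise choose a lowest node with at least $\Delta$ children, and choose $\Delta$ of them. Each of the corresponding sets has at most $\Delta^k$ elements.

Apply Lemma~\ref{exist} to these sets and $\lambda_F$, and then choose $\cF$, $P$ and $Y$ as in Lemma~\ref{main}. Every choice involved, including the computation of $h$ on the members, ranges over a number of possibilities bounded in terms of $k$. Each possibility is tested by evaluating $\lambda_F$ or the associated function $\kappa$.

The reduction $\lambda_{F-P}$ agrees with $\lambda_F$ on $Y$. So by \eqref{R1} and Lemma~\ref{main}, it has a good tree if and only if $\lambda_F$ does. Restrict the given tree to $F-P$ and recurse. If a good tree is returned, find the node $u$ by counting members, and attach a tree on $P$ as in the proof of Lemma~\ref{main}. There are at most $n$ recursive calls.
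\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
For (i), we may assume that $E=\{e_1,\ldots,e_n\}$ with $n\geq2$. Every singleton is displayed in every tree on $E$, so we answer no if $\lambda(\{e\})>k$ for some $e$. Put $F_j:=\{e_1,\ldots,e_j\}$. A root with the single child $e_1$ is a good tree for $\lambda_{F_1}$. Given a good tree for $\lambda_{F_{j-1}}$, make $e_j$ a child of its root. By \eqref{R3}, the result has width at most $2k$ for $\lambda_{F_j}$, and we apply Lemma~\ref{compress}. If $\lambda_{F_j}$ has no good tree, then neither does $\lambda$, by \eqref{R1}. Otherwise we continue until $j=n$.

For (ii), put $M_j:=M/\{e_{j+1},\ldots,e_n\}$. The one-node tree for $M_1$ has cost at most $1$. Given a tree of cost at most $d$ for $M_{j-1}=M_j/e_j$, Lemma~\ref{cost}(iv) constructs a tree for $M_j$ of cost at most $w$ and height at most $d+2$.

Now argue as in Lemma~\ref{compress}. If every node has fewer than $\Gamma$ children, search exhaustively. Otherwise apply Lemma~\ref{main2} at a lowest node with at least $\Gamma$ children. The members then have at most $\Gamma^{d+2}$ elements, so $\cF$, the set $P$ and an optimal tree on $P$ can be found by exhaustive search. Delete $P$, restrict the tree and recurse. By Lemmas~\ref{cost}(iii) and~\ref{main2}, the deletion does not change the answer. If a tree of cost at most $d$ is returned, reinsert $P$ as in the proof of Lemma~\ref{main2}.

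If some $M_j$ has no tree of cost at most $d$, then neither does $M$. Otherwise Lemma~\ref{cost}(i) converts the final tree into a depth-decomposition of height at most $d$.
\end{proof}

\section{Acknowledgments}

Several ideas above are borrowed. The use of nested separations in \cite{CW}, on which our method rests, itself builds on work of Huynh and van Zwam \cite{HZ}. Removing one of many similar branches and restoring it beside another is the usual approach to obstructions for depth parameters; see \cite{DGT,GPP}. The difference here is that the branches need not be isomorphic. Bouquets are relatives of the anemones studied by Aikin and Oxley \cite{AO}. The element-by-element scheme of Section 4 is the iterative compression of Reed, Smith and Vetta \cite{RSV}.

\end{document}
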